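\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\large\bf TIME EVOLUTION OPERATOR FOR THE ANHARMONIC\\[2mm]
OSCILLATOR BEYOND LINEAR FINITE ELEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Finite elements of degree $r$ are expected to give an exactly unitary quantum theory on a lattice of $N$ time steps, with errors of order $1/N^{2r}$. So far the time evolution operator has been constructed only for $r=1$. Here it is constructed for quadratic elements. For $H=p^2/2+\lambda q^4/4$, and for every convex polynomial potential of higher degree, the operator equations have exactly one self-adjoint solution at every lattice spacing $h$, and a unitary operator generates the step. Its matrix in $K$ oscillator states gives each energy level with error $O(h^4+K^{-m})$ for every $m$, as long as $K$ is below a small power of $1/h$. The $h^4$ shift of the quartic levels is found in closed form. For $r\ge3$ the quartic equations have no solution that stays stable as $h\to0$. If the force is held constant beyond a distance that grows as $h\to0$, then every degree is exactly unitary and reaches the accuracy $h^{2r}$.
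\end{abstract}

\section{Introduction}

Since the work of Bender and Sharp \cite{bs}, finite elements have been used to turn Heisenberg's equations into operator difference equations that respect the canonical commutation relations. (The subject is surveyed in \cite{review}.) For linear elements these equations can be solved, the time evolution operator $U$ is known in closed form \cite{dtqm}, and its oscillator matrix elements are single integrals \cite{bss}. Milton \cite{milton} showed that one or two oscillator states already give the ground-state energy of the quartic oscillator to 1\% or 0.1\%. Milton and Das \cite{md} extended the calculation to higher powers of $q$. All this rests on linear elements, whose lattice error is $O(h^2)$.

Elements of degree $r$ should lower the error to $O(h^{2r})$ \cite{dtqm,milton,m96}. The evidence, however, is formal. For $r\ge2$ the unknowns are several noncommuting unbounded operators, and to my knowledge the equations for an anharmonic oscillator have not been shown to have a solution. Even given a solution, the relation $[q_1,p_1]=i$ does not by itself produce $U$, since the new pair might be reducible or might fail to exponentiate. Error bounds for splitting methods and effective Hamiltonians with unbounded generators, such as \cite{cm,bhlr}, start from a given unitary propagator and so do not reach this question. Composition methods \cite{yoshida} attain high order, but they solve different difference equations.

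My aim is to supply the missing construction and to extract the spectrum from it. The operator equations are solved in Sec.~3 and $U$ is built in Sec.~4. Matrix elements and energy levels follow in Secs.~5 and 6. Section~7 shows that $r=2$ is the highest degree that is stable for the unmodified quartic force.

Several tools come from elsewhere. Weighted inner products are the standard means of solving implicit Runge--Kutta equations \cite{chs}. Estimating functions of operators by difference quotients in the Hilbert--Schmidt norm goes back to Birman and Solomyak (see \cite{ber}). The cutoff of Sec.~3 is a quasicentral approximate unit in the sense of Voiculescu \cite{voi}.

\section{Review of the Finite-Element Method}

Take
\begin{equation}
H=\tfrac12p^2+V(q),\qquad [q,p]=i,
\end{equation}
where $V$ is a real polynomial of even degree $d+1\ge4$ with positive leading coefficient. On the interval $(0,h)$ the variables are replaced by polynomials in $t$ of degree $r$. The equations $\dot q=p$, $\dot p=-F(q)$, with $F=V'$, are imposed at the times $\alpha_jh$, where $\alpha_1<\dots<\alpha_r$ are the zeros of the Legendre polynomial $P_r(2\alpha-1)$.

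Let $\ell_k$ be the Lagrange polynomials for these knots, and put $A_{jk}=\int_0^{\alpha_j}\ell_k$ and $w_k=\int_0^1\ell_k$. The values $Q_j,P_j$ at the knots and $q_1,p_1$ at $t=h$ obey
\begin{align}
Q_j&=q+h\sum_kA_{jk}P_k,& P_j&=p-h\sum_kA_{jk}F(Q_k),\label{stage}\\
q_1&=q+h\sum_jw_jP_j,& p_1&=p-h\sum_jw_jF(Q_j).\label{step}
\end{align}
The matrix $A$ is invertible, $\sum_kA_{jk}=\alpha_j$, $\sum_jw_j=1$, and \cite{hlw}
\begin{equation}
w_jA_{jk}+w_kA_{kj}=w_jw_k.\label{symp}
\end{equation}
Eliminating the $P_j$ leaves
\begin{equation}
\Psi_j(Q)\equiv Q_j+h^2\sum_k(A^2)_{jk}F(Q_k)=X_j,\qquad X_j=q+\alpha_jhp.\label{main}
\end{equation}
We write $M=A^{-2}$. For $r=1$ this is the number 4, and for $r=2$
\begin{equation}
M=6\begin{pmatrix}1&2\sqrt3-3\\-2\sqrt3-3&1\end{pmatrix}.\label{M2}
\end{equation}

Fix a width $\gamma>0$, let $a=(q/\gamma+i\gamma p)/\sqrt2$, and let $|n\rangle$ be the corresponding oscillator states. Put $\|u\|_s=\|(a^\dagger a+1)^{s/2}u\|$. The vectors with $\|u\|_1<\infty$ form the space $\D=\Dom q\cap\Dom p$. Those with all these norms finite form the Schwartz space $\Sch$. By a {\it solution} we mean self-adjoint operators $Q_j$ such that $\D$ lies in the domains of all the $Q_j$ and $F(Q_j)$, and (\ref{main}) holds on $\D$.

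We treat two cases side by side.
\begin{itemize}
\item[(I)] $r=1$ or $2$, $F=V'$, and $\mu\equiv M_{11}+h^2\inf V''>0$. For convex $V$ this allows every $h$.
\item[(II)] $r$ is arbitrary and the force is {\it saturated}: $F(x)=V'(x)$ for $|x|\le R$, and $F(x)=V'(\pm R)$ for $\pm x>R$. Here $R=h^{-\sigma}$ with $0<\sigma<2/(d-1)$ fixed, and $h$ is so small that $h^2\|A^2\|\max_{|x|\le R}|V''|\le\frac12$.
\end{itemize}
In both cases $H$ is the original Hamiltonian, with the unmodified $V$.

\section{Solution of the Operator Equations}

\result{Theorem 1}{In cases {\rm(I)} and {\rm(II)}, Eq.~{\rm(\ref{main})} has exactly one solution. Its matrix elements are the limits as $K\to\infty$ of those obtained by truncating $q$ and $p$ to $K\times K$ matrices and solving {\rm(\ref{main})} in Hermitian matrices.}

We begin with a linear estimate. Let $I$ be the smallest closed interval containing all difference quotients of $F$. Let $D_1,\dots,D_r$ be self-adjoint operators on any Hilbert space, with spectra in $I$. They need not commute. For $y_j\in\Dom D_j$, and with $\|y\|^2=\sum_j\|y_j\|^2$, we claim that
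\begin{equation}
z_j=y_j+h^2\sum_k(A^2)_{jk}D_ky_k\quad\Longrightarrow\quad\|y\|\le\kappa\|z\|.\label{lin}
\end{equation}
In case (II) this is immediate with $\kappa=2$, and for $r=1$ in case (I) it holds with $\kappa=4/\mu$. For $r=2$ we have $Mz=My+h^2Dy$. Take the weights $\rho_1=2\sqrt3+3$ and $\rho_2=2\sqrt3-3$. Then $\rho_1M_{12}+\rho_2M_{21}=0$, so the cross terms cancel:
\[
\sum_j\rho_j\operatorname{Re}\langle y_j,(Mz)_j\rangle
=\sum_j\rho_j\langle y_j,(6+h^2D_j)y_j\rangle\ge\mu\rho_2\|y\|^2 .
\]
This gives (\ref{lin}) with $\kappa=\rho_1\|M\|/\mu\rho_2$. In every case $\kappa$ stays bounded as $h\to0$.

Two consequences will be needed. First, suppose (\ref{main}) holds on a vector $u\in\D$. Apply (\ref{lin}) with $y_j=Q_ju$ and $D_j=f_0(Q_j)$, where $f_0(x)=[F(x)-F(0)]/x$. Using (\ref{main}) once more for the second bound, we get
\begin{equation}
\|Q_ju\|\le C\|u\|_1,\qquad \|F(Q_j)u\|\le Ch^{-2}\|u\|_1,\label{apriori}
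\end{equation}
with $C$ bounded as $h\to0$. Since the operators are closed, it is enough to verify (\ref{main}) on the states $|n\rangle$.

Second, let $Q$ and $Q'$ be any two $r$-tuples of self-adjoint operators. Let $B$ have finite rank, with the range of $B$ in the domains of all $Q_j,F(Q_j)$, and that of $B^\dagger$ in the domains of all $Q'_j,F(Q_j')$. Then
\begin{equation}
\|QB-BQ'\|_{\rm HS}\le\kappa\,\|\Psi(Q)B-B\Psi(Q')\|_{\rm HS},\label{key}
\end{equation}
where HS denotes the Hilbert--Schmidt norm, summed in square over $j$. To see this, note that left multiplication by $Q_j$ and right multiplication by $Q_j'$ are strongly commuting self-adjoint operators on the Hilbert--Schmidt class. Let $D_j$ be the function $[F(x)-F(x')]/(x-x')$ of this pair, given any value in $I$ where $x=x'$. Then
\[
F(Q_j)B-BF(Q_j')=D_j(Q_jB-BQ_j'),
\]
and (\ref{key}) is an instance of (\ref{lin}).

Now let $\Pi_K$ project on $|0\rangle,\dots,|K-1\rangle$. By (\ref{key}) with $B=1$, the continuous map $\Psi$ on $r$-tuples of Hermitian $K\times K$ matrices is one-to-one and has closed range. The range is also open, by invariance of domain. Hence $\Psi(Q^{(K)})=\Pi_KX\Pi_K$ has exactly one solution, which we extend by zero to the remaining states.

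To let $K\to\infty$ we need a cutoff that almost commutes with $q$ and $p$. For $m<m'$ put $\Lambda=\sum_{n=m+1}^{m'}1/n$. Let $B=\sum b_n|n\rangle\langle n|$, where $b_n=1$ for $n\le m$, $b_n=0$ for $n\ge m'$, and $b_{n-1}-b_n=1/(n\Lambda)$ for $m<n\le m'$. Then
\begin{equation}
\|[a,B]\|_{\rm HS}^2=\sum_nn(b_{n-1}-b_n)^2=1/\Lambda .
\end{equation}
For any $m$, therefore, $\epsilon=\kappa\|[X,B]\|_{\rm HS}$ can be made as small as we please by taking $m'$ large. For $K,K'>m'$, (\ref{key}) gives
\begin{equation}
\|Q_j^{(K)}B-BQ_j^{(K')}\|\le\epsilon,\qquad
\|G_j^{(K)}B-BG_j^{(K')}\|\le\epsilon,\label{cauchy}
\end{equation}
where $G_j=(Q_j\mp i)^{-1}$. The second bound follows from the first because $GB-BG'=-G(QB-BQ')G'$.

Apply (\ref{cauchy}) to $|n\rangle$ with $n\le m$, and compare with the same inequality for $K=K'$. We find $\|(Q_j^{(K)}-Q_j^{(K')})|n\rangle\|\le2\epsilon$, and likewise for $G_j$. So $Q_j^{(K)}|n\rangle$ converges and both resolvents converge strongly. The limiting resolvents have dense range, since $|n\rangle=G_j^{(K)}(Q_j^{(K)}\mp i)|n\rangle$.

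Under these conditions the Trotter--Kato theorem gives a self-adjoint $Q_j$ with $\phi(Q_j^{(K)})\to\phi(Q_j)$ strongly for every bounded continuous $\phi$ \cite[Thms.~VIII.20, VIII.22]{rs}. The identity just used shows that $Q_j|n\rangle$ is defined and equals $\lim Q_j^{(K)}|n\rangle$. By the truncated equation, $F(Q_j^{(K)})|n\rangle$ also converges, say to $v$. Taking $\phi=(F-i)^{-1}$ gives $|n\rangle=(F(Q_j)-i)^{-1}(v-i|n\rangle)$, that is, $F(Q_j)|n\rangle=v$. Thus $Q$ is a solution.

If $Q'$ is another solution, (\ref{key}) again gives $\|G_jB-BG_j'\|\le\epsilon$. Letting $m\to\infty$ and $\epsilon\to0$ yields $G_j=G_j'$. This proves Theorem 1.

The solution is also stable. Let $\Delta_u$ denote the uncertainty in a normalized state $u\in\Sch$. The choice $Q'=Q$, $B=|u\rangle\langle u|$ in (\ref{key}) gives
\begin{equation}
\Delta_uQ_j\le\kappa'(\Delta_uq+h\Delta_up),\label{stable}
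\end{equation}
with $\kappa'=\sqrt r\,\kappa$ bounded as $h\to0$.

\section{The Time-Evolution Operator}

With the $Q_j$ in hand, (\ref{stage}) and (\ref{step}) define $P_j$, $q_1$ and $p_1$ as symmetric operators on $\D$.

\result{Theorem 2}{In cases {\rm(I)} and {\rm(II)} there is a unitary operator $U$, unique up to a phase, that maps $\D$ onto $\D$ and satisfies $q_1=UqU^\dagger$ and $p_1=UpU^\dagger$ there. Consequently $U^nqU^{-n}$ and $U^npU^{-n}$ solve the finite-element equations at all lattice sites.}

The first step is the commutator identity of \cite{dtqm}, written so that no operators are multiplied. Fix $u,v\in\D$ and put $\Omega(S,T)=\langle Su,Tv\rangle-\langle Tu,Sv\rangle$. Expand $\Omega(q_1,p_1)$ by (\ref{step}), and use (\ref{stage}) to eliminate $q$ and $p$ from the terms linear in $h$. With $F_j=F(Q_j)$,
\begin{align*}
\Omega(q_1,p_1)-\Omega(q,p)={}&h\sum_jw_j[\Omega(P_j,P_j)-\Omega(Q_j,F_j)]\\
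&-h^2\sum_{j,k}(w_jw_k-w_jA_{jk}-w_kA_{kj})\,\Omega(P_j,F_k).
\end{align*}
The first sum vanishes by the spectral theorem and the second by (\ref{symp}). So the operators $a_1=(q_1/\gamma+i\gamma p_1)/\sqrt2$ and $a_1^+=(q_1/\gamma-i\gamma p_1)/\sqrt2$ on $\D$ satisfy
\begin{equation}
\langle a_1^+u,a_1^+v\rangle=\langle a_1u,a_1v\rangle+\langle u,v\rangle.\label{ccr}
\end{equation}

Next we show that $a_1$ has exactly one vacuum. In case (I), eliminating $F(Q_j)$ by (\ref{main}) gives
\begin{align*}
r=1:\quad q_1&=-q+2Q_1,& p_1&=-p-\frac4hq+\frac4hQ_1,\\
r=2:\quad q_1&=q+\sqrt3(Q_2-Q_1),& p_1&=p+\frac{12}hq+\frac6h\bigl[\sqrt3(Q_2-Q_1)-Q_1-Q_2\bigr].
\end{align*}
Since $F$ grows faster than linearly, (\ref{apriori}) implies $\|Q_ju\|\le\epsilon\|u\|_1+C_\epsilon\|u\|$ for every $\epsilon>0$. In case (II), $q_1-(q+hp)$ and $p_1-p$ are bounded.

In either case, then, $a_1=a'+Y$ and $a_1^+=a'^\dagger+Y^+$, where $Y$ and $Y^+$ obey such a bound for every $\epsilon$, and $a'$ comes from a linear canonical transformation of $q,p$. That transformation is implemented by a unitary operator preserving $\D$. Hence $a'$ and $a'^\dagger$ have domain $\D$, and $a'$ is a Fredholm map of index 1 from $\D$ to the Hilbert space.

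Apply the Kato--Rellich theorem \cite[Thm.~X.12]{rs} to the self-adjoint operator $\left(\begin{smallmatrix}0&a'^\dagger\\a'&0\end{smallmatrix}\right)$. It shows that $a_1$ and $a_1^+$ are closed and are adjoints of each other. Moreover $\D$ is compactly embedded in the Hilbert space, so the bound on $Y$ makes $Y$ compact on $\D$. Therefore $a_1$ also has index 1. By (\ref{ccr}) its adjoint has no null vector, and so the kernel of $a_1$ is one-dimensional.

The operator $a_1^\dagger a_1$ has form domain $\D$ and hence discrete spectrum, and (\ref{ccr}) says that $a_1a_1^\dagger=a_1^\dagger a_1+1$. The operators $a_1a_1^\dagger$ and $a_1^\dagger a_1$ share their nonzero eigenvalues, with multiplicities. So any $\nu>0$ has the same multiplicity in $a_1^\dagger a_1$ as $\nu-1$. The eigenvalues are therefore $0,1,2,\dots$, all simple. Choose the normalized eigenvectors so that $a_1|n\rangle_1=\sqrt n\,|n-1\rangle_1$, and set
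\begin{equation}
U=\sum_n|n\rangle_1\langle n| .
\end{equation}
This operator is unitary, maps $\D$ onto $\D$, and satisfies $UaU^\dagger=a_1$. It is unique up to a phase because $q$ and $p$ are irreducible. This proves Theorem 2.

\section{Matrix Elements of Dynamical Variables}

We say that a family of operators is $O(h^\beta)$ if its value on any $u\in\Sch$ has norm at most $Ch^\beta\|u\|_s$, for some $C$ and $s$ and all small $h$. This property survives multiplication on the right by a polynomial in $h,q,p$, and on the left by uniformly bounded operators.

\result{Theorem 3}{In cases {\rm(I)} and {\rm(II)}, the formal series in $h$ obtained by iterating {\rm(\ref{main})} with $F=V'$ are asymptotic to $Q_j$, $q_1$ and $p_1$ to all orders. Through order $h^{2r}$, the series for $q_1$ and $p_1$ are the Taylor series of the continuum operators $q(h)$ and $p(h)$.}

Thus matrix elements can be expanded to any order without solving an implicit equation. The saturation in case (II) changes none of the coefficients.

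For the proof, fix $\nu$. Finitely many iterations give polynomials $\tilde Q_j$ in $h,q,p$ that satisfy (\ref{main}), with $F=V'$, up to a residual $\varrho=O(h^\nu)$. The differences $Y_j=Q_j-\tilde Q_j$ obey
\begin{equation}
Y+h^2A^2[F(Q)-V'(\tilde Q)]=-\varrho,\label{diff}
\end{equation}
and $Y=O(1)$ by (\ref{apriori}). We show that there is a $\theta>0$ such that
\begin{equation}
Y=O(h^\beta)\quad\Longrightarrow\quad Y=O(h^{\beta+\theta})+O(h^\nu).\label{boot}
\end{equation}
Write $[V'(x)-V'(x')]/(x-x')=\sum_{i=0}^{d-1}f_i(x)x'^i$, where $f_i$ has degree $d-1-i$.

In case (I), telescoping the powers gives, on $\Sch$,
\begin{equation}
V'(Q_k)-V'(\tilde Q_k)=\sum_if_i(Q_k)Y_k\tilde Q_k^i.\label{tele}
\end{equation}
All terms are defined, because $\Sch\subset\Dom Q_k^d$. Choose $C_0$ and $c>0$ with $f_0(x)+C_0\ge c(1+|x|)^{d-1}$, and put
\[
\varphi_i=\frac{h^2f_i}{1+h^2(f_0+C_0)},\qquad e_k=\sum_{i\ge1}\varphi_i(Q_k)Y_k\tilde Q_k^i .
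\]
Since $|\varphi_i|\le Ch^{2i/(d-1)}$, we have $e=O(h^{\beta+\theta})$ with $\theta=2/(d-1)$. Equation (\ref{diff}) becomes
\[
(Y+e)+h^2A^2f_0(Q)(Y+e)=-\varrho+e-(1+h^2C_0)A^2e,
\]
and (\ref{lin}), applied to each vector of $\Sch$, gives (\ref{boot}).

In case (II), let $E$ be the spectral projection of $Q_k$ on $[-R,R]$. Identity (\ref{tele}) holds after multiplication by $E$ on the left, so
\[
E[F(Q_k)-V'(\tilde Q_k)]=O(R^{d-1}h^\beta).
\]
For the complementary projection $E^\perp$, telescoping gives for every $l$
\[
E^\perp=\sum_{i<l}E^\perp Q_k^{-i-1}Y_k\tilde Q_k^i+E^\perp Q_k^{-l}\tilde Q_k^l .
\]
With $l$ large this is $O(R^{-1}h^\beta)$. As $|F|\le CR^d$, both $E^\perp F(Q_k)$ and $E^\perp V'(\tilde Q_k)$ are $O(R^{d-1}h^\beta)$. Now (\ref{diff}) gives (\ref{boot}) with $\theta=2-\sigma(d-1)$.

Iterating (\ref{boot}) gives $Y=O(h^\nu)$, and then $F(Q)-V'(\tilde Q)=O(h^{\nu-2})$ by (\ref{diff}). Since $\nu$ is arbitrary, the first assertion follows.

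The coefficients of all these series are noncommutative polynomials in $q$ and $p$. Such a polynomial is determined by its values on Hermitian matrices of all sizes, so we may compute with matrices and use the classical collocation argument \cite{hlw}. Let $\phi_t$ be the exact matrix flow, let $y(t)$ be the finite-element polynomial for the pair $(q,p)$, and put $g(t)=\phi_{-t}(y(t))$. The derivative $\dot g$ vanishes at the Gaussian knots, and the higher derivatives stay bounded as $h\to0$. Gaussian quadrature then gives $g(h)-g(0)=O(h^{2r+1})$. This proves Theorem 3.

For $r=2$ we can find the first deviation. The two-point quadrature error gives $g(h)-g(0)=h^5g^{(5)}(0)/4320+O(h^6)$. As $h\to0$, $y(t)$ tends to the quadratic Taylor polynomial of the exact solution. Let $y_k$ be the $k$th derivative of that solution at $t=0$, and $J$ the Jacobian of the vector field along it. The inverse of the linearized flow is $1-tJ+t^2(J^2-\dot J)/2+\cdots$, so in this limit
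\[
g^{(5)}(0)=-\bigl[y_5-5Jy_4+10(J^2-\dot J)y_3\bigr].
\]
Let $F'[Y]$ be the derivative of $V'$ at $q$ in the direction $Y$. Then $q_1=q(h)+h^5\delta q+O(h^6)$ and $p_1=p(h)+h^5\delta p+O(h^6)$, with
\begin{equation}
\delta q=\frac{4q^{(5)}+10F'[q^{(3)}]}{4320},\qquad
\delta p=-\frac{q^{(6)}-15F'[q^{(4)}]+10\frac d{dt}F'[q^{(3)}]}{4320}.\label{dev}
\end{equation}

Take $V=\lambda q^4/4$, and represent operators by their Weyl symbols. Then
\[
\frac d{dt}=p\,\partial_q-\lambda q^3\partial_p+\tfrac14\lambda q\,\partial_p^3,\qquad F'=\lambda(3q^2-\tfrac14\partial_p^2),
\]
and
\begin{align*}
q^{(3)}&=-3\lambda q^2p,& q^{(4)}&=-6\lambda qp^2+3\lambda^2q^5,\\
q^{(5)}&=-6\lambda p^3+27\lambda^2q^4p,& q^{(6)}&=126\lambda^2q^3p^2-27\lambda^3q^7-9\lambda^2q .
\end{align*}
Substitution in (\ref{dev}) gives $\delta q=i[H_4,q]$ and $\delta p=i[H_4,p]$, where $H_4$ is the Weyl-ordered operator
\begin{equation}
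H_4=-\frac{\lambda}{720}p^4+\frac{\lambda^2}{480}q^4p^2-\frac{\lambda^3}{480}q^8-\frac{\lambda^2}{160}q^2.\label{H4}
\end{equation}

\section{Matrix Elements of the Time Evolution Operator}

The equations of motion leave the phase of $U$ free. For small $h$ we fix it by requiring $\langle0|U|0\rangle$ to have the same argument as $\langle0|T_0|0\rangle$, where
\[
T_0=\sum_{k=0}^{2r+1}\frac{(ihH)^k}{k!}.
\]
This choice involves only Gaussian moments, and energy differences do not depend on it.

\result{Theorem 4}{In cases {\rm(I)} and {\rm(II)} there are constants $C$ and $s$ such that, for all small $h$, all $N$ and all $u\in\Sch$,
\begin{equation}
\|(U^N-e^{iNhH})u\|\le CNh^{2r+1}\|u\|_s.\label{global}
\end{equation}
For $r=2$ and $V=\lambda q^4/4$,
\begin{equation}
U=e^{ihH}+ih^5\bigl(H_4-\langle0|H_4|0\rangle\bigr)+O(h^6).\label{U5}
\end{equation}}

At a fixed time $Nh$, the error in (\ref{global}) is $O(N^{-2r})$.

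The proof uses a quantitative form of irreducibility. Let $W$ map $\Sch$ continuously into $\D$. Suppose that $\Gamma=[a,W]$ and $\Gamma'=[a^\dagger,W]$ satisfy $\|\Gamma u\|,\|\Gamma'u\|\le\epsilon\|u\|_s$. Then
\begin{equation}
\|(W-W_{00})u\|\le6\epsilon\|u\|_{s+3}.\label{schur}
\end{equation}
Indeed, in the oscillator basis, with entries of index $-1$ set to zero,
\begin{gather*}
(m-n)W_{mn}=\sqrt m\,\Gamma_{m-1,n}+\sqrt n\,\Gamma'_{m,n-1},\\
\sqrt n\,(W_{nn}-W_{n-1,n-1})=\Gamma_{n-1,n}.
\end{gather*}
For $m\ne n$ we have $\sqrt m\le\sqrt{n+1}\,|m-n|$. So the off-diagonal part of the $n$th column has norm at most $2\epsilon(n+1)^{(s+1)/2}$. The second identity gives the same bound for $|W_{nn}-W_{00}|$. Summing over the columns with the Schwarz inequality yields (\ref{schur}).

Now suppose that $T$ is a polynomial in $h,q,p$ such that $q_1T-Tq$, $p_1T-Tp$ and $\|T|0\rangle\|-1$ are $O(h^\beta)$. For $W=U^\dagger T$ we have $[a,W]=U^\dagger(a_1T-Ta)$, and similarly for $a^\dagger$. Hence (\ref{schur}) gives
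\[
U=e^{i\vartheta}T+O(h^\beta)
\]
for some real $\vartheta=\vartheta(h)$.

By Theorem 3 we may take $T=T_0$ and $\beta=2r+1$, and our phase convention then makes $\vartheta=O(h^{2r+1})$. The spectral theorem gives $T_0=e^{ihH}+O(h^{2r+2})$, so
\begin{equation}
U=e^{ihH}+O(h^{2r+1}).\label{local}
\end{equation}
In the quartic case with $r=2$ we may take $T=T_0+ih^5H_4$ and $\beta=6$. Then $\vartheta=-h^5\langle0|H_4|0\rangle+O(h^6)$, which is (\ref{U5}).

Finally, $H$ is globally hypoelliptic \cite[Sec.~25]{shubin}. Thus its eigenvectors lie in $\Sch$, and for each $s$ there is a $k$ with $\|u\|_s\le C(\|H^ku\|+\|u\|)$. It follows that $\|e^{itH}u\|_s\le C\|u\|_{s'}$ for some $s'$, uniformly in $t$. Inserting this and (\ref{local}) in
\[
U^N-e^{iNhH}=\sum_{k=0}^{N-1}U^{N-1-k}(U-e^{ihH})e^{ikhH}
\]
proves (\ref{global}).

We can now carry the one- and two-state calculations of \cite{milton} to $K$ states and to higher degree. Let $E_n$ and $\psi_n$ be the eigenvalues and normalized eigenvectors of $H$. The $E_n$ are simple.

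\result{Theorem 5}{In cases {\rm(I)} and {\rm(II)} there is a $\delta>0$ with the following property. Given $n$ and $m$, for all sufficiently small $h$ and sufficiently large $K\le h^{-\delta}$, the matrix $\Pi_KU\Pi_K$ has exactly one eigenvalue $e^{ih\omega_n}$ with $\omega_n$ in a fixed small complex neighborhood of $E_n$, and
\begin{equation}
|\omega_n-E_n|\le C_{n,m}(h^{2r}+K^{-m}).\label{levels}
\end{equation}
For $r=2$, $V=\lambda q^4/4$ and $K=\lfloor h^{-\delta}\rfloor$,
\begin{gather}
\omega_n-\omega_0=E_n-E_0+h^4(\eta_n-\eta_0)+o(h^4),\label{shift}\\
\eta_n=-\frac{\lambda E_n^2}{105}-\frac{5\lambda^2}{336}\langle\psi_n,q^2\psi_n\rangle.\label{eta}
\end{gather}}

To prove this, note that $U=1+ihH+O(h^2)$ by (\ref{local}). For some $s>0$, the matrix $\Pi_K(U-1)\Pi_K/ih$ therefore differs in norm from $\Pi_KH\Pi_K$ by at most $ChK^{s/2}$. With $\delta=1/s$ this is at most $Ch^{1/2}$.

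The oscillator states span a form core for $H$, so each eigenvalue and eigenvector of $\Pi_KH\Pi_K$ converges to the corresponding one of $H$. Integrating the resolvent around a small circle about $E_n$ then shows that $\Pi_K(U-1)\Pi_K/ih$ has exactly one eigenvalue inside. Its normalized left eigenvector $\chi$ tends to $\psi_n$, up to a phase, as $h\to0$ and $K\to\infty$.

Put $\psi^\perp=(1-\Pi_K)\psi_n$. Since $\chi$ is orthogonal to $\psi^\perp$,
\begin{equation}
(e^{ih\omega_n}-e^{ihE_n})\langle\chi,\psi_n\rangle
=\langle\chi,(U-e^{ihH})\psi_n\rangle-\langle\chi,(U-1)\psi^\perp\rangle.\label{resid}
\end{equation}
The first term on the right is $O(h^{2r+1})$. The second is $O(hK^{-m})$, because $U-1=O(h)$ and $\psi_n\in\Sch$. This proves (\ref{levels}). Inserting (\ref{U5}) in (\ref{resid}) gives (\ref{shift}) with $\eta_n=\langle\psi_n,H_4\psi_n\rangle$.

It remains to evaluate this expectation value. The time derivatives of the Weyl-ordered operators $qp$, $q^5p$ and $qp^3$ have zero mean in an eigenstate. Also, the symmetrized product of $q^4$ and $H$ has mean $E_n\langle q^4\rangle$. These four facts give
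\begin{align*}
\lambda\langle q^4\rangle&=\tfrac43E_n,& \langle q^4p^2\rangle&=\tfrac15\lambda\langle q^8\rangle,\\
\langle p^4\rangle&=3\lambda\langle q^4p^2\rangle-\tfrac32\lambda\langle q^2\rangle,&
E_n\langle q^4\rangle&=\tfrac7{20}\lambda\langle q^8\rangle-\tfrac32\langle q^2\rangle .
\end{align*}
Hence $\eta_n=-\lambda^3\langle q^8\rangle/400-\lambda^2\langle q^2\rangle/240$, which reduces to (\ref{eta}). Since $\eta_n\to-\infty$, no choice of phase removes the $h^4$ term from all the levels. The order four is therefore exact.

\section{Cubic and Higher Finite Elements}

The saturation in case (II) cannot simply be dropped.

\result{Theorem 6}{Let $r\ge3$ and $F(x)=\lambda x^3$ with $\lambda>0$. For every $\kappa'$ there is an $h_0>0$ such that, for $h<h_0$, no solution of {\rm(\ref{main})} satisfies {\rm(\ref{stable})} for all $j$ and all normalized $u\in\Sch$.}

We need two facts about $M$. Let $\pi(t)=\prod_k(t-\alpha_k)$. The number $(A^{-1}y)_j$ is the slope at $\alpha_j$ of the polynomial of degree at most $r$ that vanishes at 0 and equals $y_k$ at each $\alpha_k$. Legendre's equation gives $\pi''/\pi'=1/(1-\alpha_j)-1/\alpha_j$ at the knots. Lagrange's formula then yields
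\[
(A^{-1})_{jj}=\frac1{2\alpha_j(1-\alpha_j)},\qquad
(A^{-1})_{jk}(A^{-1})_{kj}=-\frac1{(\alpha_j-\alpha_k)^2}\quad(j\ne k).
\]
At $\alpha_j$ we have $\sum_{k\ne j}(\alpha_j-\alpha_k)^{-2}=(\pi''/2\pi')^2-\pi'''/3\pi'$. Using the derivative of Legendre's equation, with $x_j=2\alpha_j-1$, we obtain
\begin{equation}
M_{jj}=\frac43\,\frac{3+5x_j^2-(r-1)(r+2)(1-x_j^2)}{(1-x_j^2)^2}.
\end{equation}
For $r\ge3$ a zero of $P_r$ lies between the two zeros of $P_2$ \cite[Thm.~3.3.3]{szego}, and so has $x_j^2<1/3$. The first fact follows: $M_{jj}<0$ for this $j$.

The second fact is that the linear forms
\[
L_k(z)=\sum_lM_{kl}(x_0+\alpha_l\xi_0),\qquad z=(x_0,\xi_0),
\]
are pairwise independent. Let $\mathbf 1=(1,\dots,1)$, so that $M\alpha=A^{-1}\mathbf1$. The polynomial $1-\pi(t)/\pi(0)$ gives $(A^{-1}\mathbf1)_k=-\pi'(\alpha_k)/\pi(0)\ne0$. The polynomial $-\pi'(t)/\pi(0)+\pi(t)\pi'(0)/\pi(0)^2$ then gives
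\[
\frac{(M\mathbf1)_k}{(M\alpha)_k}=\frac1{1-\alpha_k}-\frac1{\alpha_k}-\frac{\pi'(0)}{\pi(0)},
\]
and these ratios are distinct.

Suppose now that solutions obeying (\ref{stable}) exist along a sequence $h\to0$. Put $x=\sqrt\lambda\,hq$, $\xi=\sqrt\lambda\,h^2p$ and $Z_k=\sqrt\lambda\,hQ_k$. Then $[x,\xi]=i\hbar$ with $\hbar=\lambda h^3$, and (\ref{main}) reads
\[
Z_k^3+(MZ)_k=L_k(x,\xi).
\]
Let $u_z$ be the coherent state centered at $z$ with $\Delta x=\Delta\xi=\sqrt{\hbar/2}$, and put $\zeta_k(z)=\langle u_z,Z_ku_z\rangle$. By (\ref{stable}), $\Delta Z_k\le\kappa'\sqrt{2\hbar}$. Translations of $z$ are generated by $x/\hbar$ and $\xi/\hbar$, so the Schwarz inequality bounds each partial derivative of $\zeta_k$ by $2\kappa'$.

The equation gives $\|(Z_k^3-c_k)u_z\|\le C\sqrt\hbar$, where $c=L(z)-M\zeta(z)$. Some point $t$ of the spectrum of $Z_k$ thus has $|t-\zeta_k|+|t^3-c_k|\le C\sqrt\hbar$. Hence $|\zeta_k-c_k^{1/3}|\le C\hbar^{1/6}$ uniformly in $z$, which in particular keeps $\zeta(0)$ bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges to a continuous function on the whole plane with
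\begin{equation}
\zeta_k^3+(M\zeta)_k=L_k(z),\qquad k=1,\dots,r.\label{class}
\end{equation}

No such function exists. Take $j$ with $M_{jj}<0$, and vectors $e\ne0$ and $e'$ with $L_j(e)=0$ and $L_j(e')=1$. Consider the segment $z=te+se'$, $|s|\le\sqrt t$, as $t\to\infty$. Equation (\ref{class}) implies $\zeta=O(t^{1/3})$. For $k\ne j$ we have $L_k(e)\ne0$, and so $\zeta_k=(tL_k(e))^{1/3}+O(t^{-1/6})$. With $f(y)=y^3+M_{jj}y$, the $j$th equation becomes
\[
f(\zeta_j)=s-s_t+O(t^{-1/6}),
\]
where $s_t=O(t^{1/3})$ does not depend on $s$.

As $s$ crosses the segment, $\zeta_j$ runs continuously from large negative to large positive values. Put $y_*=\sqrt{-M_{jj}/3}$. There are then $s'<s''$ at which $\zeta_j$ equals $-y_*$ and $y_*$ respectively. This gives
\[
4y_*^3=f(-y_*)-f(y_*)=s'-s''+O(t^{-1/6}),
\]
which is impossible for large $t$. Theorem 6 is proved.

\section{Conclusions}

For the quartic oscillator, the finite-element equations have a solution that is stable in the sense of (\ref{stable}) as $h\to0$ if and only if $r\le2$. Quadratic elements define an exactly unitary theory at every lattice spacing, and they lower the lattice error of the energy levels from $h^2$ to $h^4$. With a saturated force the same construction gives $h^{2r}$ for every $r$.

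The results have limits. They concern the lattice theory, and do not offer more digits for levels that are already known accurately by other methods. The constants in Theorems 4 and 5 have not been evaluated. Theorem 6 does not exclude unstable solutions, and no closed formula for $U$ is claimed when $r\ge2$. Finally, the cutoff of Sec.~3 relies on phase space being two-dimensional, so the extension to field theory will need a further idea.

\end{document}
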